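\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]

\begin{document}

\title[Subellipticity of quadratic systems by characteristics]{Subelliptic estimates for overdetermined systems of quadratic operators by the method of characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pravda-Starov's global subelliptic estimate for overdetermined systems of quadratic differential operators, with the same assumptions, the same domain and the same loss of $2k_0/(2k_0+1)$ derivatives. Each operator of the system yields a real damped transport inequality for the modulus of the wave packet transform. We integrate these inequalities along broken characteristics, and bound the damping from below by replacing matrices with difference quotients of their flows. No weight function has to be constructed, and no composition formula, Fourier integral operator or interpolation theorem is used.
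\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some facts about quadratic differential operators}
In \cite{PS12}, K.~Pravda-Starov gave an algebraic criterion for the subellipticity of a system of quadratic operators. These are the differential operators obtained by Weyl quantization,
$$q^w(x,D_x)u(x)=\frac{1}{(2\pi)^n}\int_{\rr^{2n}}e^{i(x-y)\cdot\xi}\,q\Big(\frac{x+y}{2},\xi\Big)u(y)\,dy\,d\xi,$$
from complex-valued quadratic forms $q$ in $X=(x,\xi)\in\rr^{2n}$. Concretely, one replaces $\xi$ by $D_x=-i\partial_x$ and symmetrizes the products. The domain of $q^w$ is
$$D(q)=\{u\in L^2(\rr^n): q^wu\in L^2(\rr^n)\}.$$
The Hamilton map $F$ of $q$ is defined by $q(X;Y)=\sigma(X,FY)$, where $q(\cdot\,;\cdot)$ is the polarized form and $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$. If $q=a+ib$ with $a$ and $b$ real, this means that
\begin{equation}\label{ham}
2\re F\,X=\big(\partial_\xi a(X),-\partial_xa(X)\big),\qquad 2\im F\,X=\big(\partial_\xi b(X),-\partial_xb(X)\big).
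\end{equation}

For a single form with $\re q\geq0$, Hitrik and Pravda-Starov \cite{HPS} introduced the singular space, which is the set of real vectors annihilated by all the matrices $\re F(\im F)^k$, $k\geq 0$. Pravda-Starov proved in \cite{PS11} that $q^w$ is globally subelliptic when this space is zero. He then extended the result to systems in \cite{PS12}. Both proofs use a multiplier in the Wick quantization, whose symbol is built by a long induction involving nested cutoff functions and a hierarchy of large constants.

Two later proofs treat the scalar case through the semigroup $e^{-tq^w}$. Hitrik, Pravda-Starov and Viola \cite{HPSV} realize it as a Fourier integral operator between spaces of holomorphic functions, whose weights solve a Hamilton-Jacobi equation. Alphonse and Bernier \cite{AB} analyze its polar decomposition and use interpolation theory, which also gives them finer anisotropic estimates. An example in \cite[Section~1.3]{PS12} shows that the result for systems is not obtained by applying the scalar one to linear combinations of the operators. We know of no earlier proof for systems other than the original one.

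\subsection{Statement of the main result}
We shall prove the following theorem, which is the main result of \cite{PS12}. We write $\langle X\rangle=(1+|X|^2)^{1/2}$, and an empty product of matrices is the identity.

\begin{theorem}[Pravda-Starov]\label{main}
Let $q_1,\dots,q_N$ be complex-valued quadratic forms on $\rr^{2n}$ with $\re q_j\geq0$, and let $F_1,\dots,F_N$ be their Hamilton maps. Assume that, for some integer $k_0\geq0$,
\begin{equation}\label{hyp}
\Big(\bigcap_{k=0}^{k_0}\ \bigcap_{1\leq j,l_1,\dots,l_k\leq N}\Ker\big(\re F_j\im F_{l_1}\cdots\im F_{l_k}\big)\Big)\cap\rr^{2n}=\{0\}.
\end{equation}
Then there is $C>0$ such that, for every $u\in D(q_1)\cap\dots\cap D(q_N)$,
\begin{equation}\label{est}
\big\|\big(\langle X\rangle^{2/(2k_0+1)}\big)^wu\big\|_{L^2}\leq C\Big(\sum_{j=1}^N\|q_j^wu\|_{L^2}+\|u\|_{L^2}\Big).
\end{equation}
\end{theorem}

Throughout the paper we set $s=2/(2k_0+1)\in(0,2]$ and $a_j=\re q_j$, and we define real $2n\times 2n$ matrices $M_j$ by
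\begin{equation}\label{defM}
M_jX=2\im F_j\,X+\nabla a_j(X).
\end{equation}
The idea of the proof is that the modulus $v$ of the wave packet transform of $u$ satisfies
$$M_jX\cdot\nabla v+a_jv\leq h,\qquad 1\leq j\leq N,$$
where $\|h\|_{L^2}$ is controlled by the right-hand side of \eqref{est}. Since all $N$ inequalities concern the same function, we may switch from one vector field to another while integrating them. Assumption \eqref{hyp} provides, from each point $X$, a broken trajectory of duration $O(t)$ along which the total damping is at least $ct^{2k_0+1}|X|^2$. This is large as soon as $t$ is a large multiple of $|X|^{-s}$, which accounts for the exponent in \eqref{est}.

\subsection{Example of a broken trajectory}
The role of switching can be seen on the toy system $q_1=x^2$, $q_2=i\xi^2$, with $n=1$, which satisfies \eqref{hyp} with $k_0=1$. Here $M_1X=(2x,0)$ and $M_2X=(2\xi,0)$. Starting from $(0,\xi)$, neither field alone meets any damping: the first one vanishes at this point, as does $a_1$, and $a_2=0$. But following $-M_2$ during a time $t$ leads to $(-2t\xi,\xi)$, and following $-M_1$ from there during the same time produces the damping
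$$\int_0^t(2t\xi e^{-2\tau})^2\,d\tau\sim4t^3\xi^2,\qquad t\to0.$$

\subsection{Comments on the method}
The proof uses no result of \cite{PS11,PS12,HPSV,AB}. Apart from calculus and Plancherel's formula, it needs two textbook facts: the Weyl symbol of a Wick operator, and the Calder\'on-Vaillancourt theorem. They are stated in Section~\ref{wick}, and serve only to rewrite the final estimate in the Weyl quantization, as is also done in \cite{PS12}. The argument applies directly to $u\in D(q_1)\cap\dots\cap D(q_N)$, so that no common core is needed, and it includes the case $k_0=0$.

Several of the ingredients come from earlier work. The wave packet transform already underlies the Wick calculus used in \cite{PS11,PS12}. The fact that it turns an operator into a first order one along the Hamilton and gradient fields of the symbol, up to bounded errors, is the basis of Tataru's approach to Strichartz estimates \cite{T}. Passing to the modulus is the device of Kato's inequality \cite{K}. Gaining fractional regularity by composing flows goes back to H\"ormander \cite{H67}. Condition \eqref{hyp} has the form of the observability condition for switched linear systems (see \cite{SGL}), and the term $\nabla a_j$ in \eqref{defM} is harmless for a reason familiar in control theory, namely the invariance of observability under output injection.

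The closest earlier proof is that of \cite{HPSV}, which also works on the transform side and in small time. In particular, Lemma~\ref{damping} below is a counterpart for systems of the bound
$$\int_0^t\re q\big(e^{2\tau\im F}X\big)\,d\tau\geq ct^{2k_0+1}|X|^2$$
of \cite[Proposition~2.2]{HPSV}, itself modelled on Sjöstrand's work \cite{S}. The simplification made here is to apply such a bound directly to a real differential inequality for $v$, so that the semigroups $e^{-tq_j^w}$ never have to be described.

\section{Proof of Theorem~\ref{main}}

The wave packet transform of $u\in L^2(\rr^n)$ is the smooth function
\begin{equation}\label{defW}
Wu(X)=\int_{\rr^n}u(y)\overline{\varphi_X(y)}\,dy,\qquad\varphi_X(y)=2^{-\frac n2}\pi^{-\frac{3n}4}e^{i(y-x)\cdot\xi-\frac12|y-x|^2}.
\end{equation}
It satisfies $\|Wu\|_{L^2(\rr^{2n})}=\|u\|_{L^2(\rr^n)}$; see \eqref{planch}.

Let $t>0$, and write $T=(k_0+1)t$. To each word $\alpha=(\alpha_0,\dots,\alpha_{k_0})$ in the finite set $\mathcal A=\{1,\dots,N\}^{k_0+1}$ we attach the continuous path of matrices $\Phi_{\alpha,t}$ defined on $[0,T]$ by
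\begin{equation}\label{path}
\Phi_{\alpha,t}(kt+\tau)=e^{-\tau M_{\alpha_k}}e^{-tM_{\alpha_{k-1}}}\cdots e^{-tM_{\alpha_0}},\qquad0\leq k\leq k_0,\quad0\leq\tau\leq t.
\end{equation}
Thus the curve $\tau\mapsto\Phi_{\alpha,t}(\tau)X$ starts at $X$ and follows the linear vector fields $-M_{\alpha_0},\dots,-M_{\alpha_{k_0}}$ in turn, each during a time $t$. The theorem is a consequence of the following pointwise bound.

\begin{proposition}\label{key}
Under the assumptions of Theorem~\ref{main}, there are $c,C,t_0>0$ with the following property. For every $u\in D(q_1)\cap\dots\cap D(q_N)$, there is a continuous function $h\geq0$ on $\rr^{2n}$ such that
\begin{equation}\label{normh}
\|h\|_{L^2}\leq\sum_{j=1}^N\|q_j^wu\|_{L^2}+C\|u\|_{L^2},
\end{equation}
and such that $v=|Wu|$ satisfies, for all $X\in\rr^{2n}$ and $0<t\leq t_0$,
\begin{equation}\label{pointwise}
v(X)\leq\sum_{\alpha\in\mathcal A}\Big(e^{-ct^{2k_0+1}|X|^2}v\big(\Phi_{\alpha,t}(T)X\big)+\int_0^Th\big(\Phi_{\alpha,t}(\tau)X\big)\,d\tau\Big).
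\end{equation}
\end{proposition}

We deduce Theorem~\ref{main} by taking $L^2$ norms over the shells
$$\Omega_\nu=\{X\in\rr^{2n}:2^\nu\leq|X|<2^{\nu+1}\},\qquad\nu\in\zz.$$
For $g\in L^2(\rr^{2n})$, write $g_\nu=\|g\|_{L^2(\Omega_\nu)}$. After decreasing $t_0$, we may assume that all the matrices $\Phi=\Phi_{\alpha,t}(\tau)$ in \eqref{pointwise} satisfy $\|\Phi\|\leq2$ and $\|\Phi^{-1}\|\leq2$. A change of variables then gives
\begin{equation}\label{change}
\|g\circ\Phi\|_{L^2(\Omega_\nu)}\leq2^n(g_{\nu-1}+g_\nu+g_{\nu+1}).
\end{equation}
Set $C_0=2^n(k_0+1)N^{k_0+1}$. Fix $\Lambda\geq1$, and then $\nu_0\in\nn$, such that
$$12\,C_0e^{-c\Lambda}\leq\tfrac12,\qquad\Lambda2^{-s\nu_0}\leq t_0.$$
For $\nu\geq\nu_0$, we use \eqref{pointwise} on $\Omega_\nu$ with $t=\Lambda2^{-s\nu}$. On this shell we have $t^{2k_0+1}|X|^2\geq\Lambda^{2k_0+1}\geq\Lambda$, so Minkowski's inequality and \eqref{change} yield
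\begin{equation}\label{shell}
v_\nu\leq C_0\sum_{|\mu-\nu|\leq1}\big(e^{-c\Lambda}v_\mu+\Lambda2^{-s\nu}h_\mu\big),\qquad\nu\geq\nu_0.
\end{equation}
Given $R>0$, let
$$\omega_\nu=\min(2^{s\nu},R),\qquad I_R=\Big(\sum_{\nu\in\zz}\omega_\nu^2v_\nu^2\Big)^{1/2}\leq R\|u\|_{L^2}.$$
Since $s\leq2$, we have $\omega_\nu\leq4\omega_\mu$ when $|\mu-\nu|\leq1$. Multiply \eqref{shell} by $\omega_\nu$ and take the $\ell^2$ norm, using $\omega_\nu\leq2^{s\nu_0}$ for the remaining indices $\nu<\nu_0$. This gives
$$I_R\leq12\,C_0e^{-c\Lambda}I_R+3C_0\Lambda\|h\|_{L^2}+2^{s\nu_0}\|u\|_{L^2}.$$
As $I_R$ is finite, the first term on the right can be absorbed. We then let $R\to+\infty$. Since $\langle X\rangle^s\leq1+4\cdot2^{s\nu}$ on $\Omega_\nu$, we obtain
$$\|\langle X\rangle^sWu\|_{L^2}\leq C'\big(\|h\|_{L^2}+\|u\|_{L^2}\big),$$
with $C'$ independent of $u$. Together with \eqref{normh} and the standard inequality \eqref{weyl} of the appendix, this proves \eqref{est}.~$\Box$

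\section{Proof of Proposition~\ref{key}}

We first derive the transport inequality. Let $q=a+ib$ be a quadratic form, $u\in D(q)$, $U=Wu$ and $v=|U|$. For a polynomial $p$ on $\rr^n$, put
\begin{equation}\label{defWp}
W_pu(X)=\int_{\rr^n}u(y)\,p(y-x)\,\overline{\varphi_X(y)}\,dy.
\end{equation}
This is a smooth function of $X$, and $W_p$ is bounded from $L^2(\rr^n)$ to $L^2(\rr^{2n})$ by \eqref{planch}. We write $z=y-x$ and $Z=(W_{z_1}u,\dots,W_{z_n}u)$.

Since $D_y\varphi_X=(\xi+iz)\varphi_X$, the formal adjoint $\bar q^{\,w}=(a-ib)^w$ of $q^w$ satisfies
$$\bar q^{\,w}(y,D_y)\varphi_X=\big(\bar q(x+z,\xi+iz)+\kappa\big)\varphi_X,$$
where the constant $\kappa$ depends only on $q$. The complex conjugate of the factor in parentheses is
$$q(x+z,\xi-iz)+\bar\kappa=q(X)+(\partial_xq-i\partial_\xi q)(X)\cdot z+p(z),$$
where the polynomial $p(z)=q(z,-iz)+\bar\kappa$ does not depend on $X$. As $W(q^wu)(X)=(u,\bar q^{\,w}\varphi_X)_{L^2}$, it follows that
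\begin{equation}\label{conj}
W(q^wu)=qU+(\partial_xq-i\partial_\xi q)\cdot Z+W_pu.
\end{equation}
Next, differentiating \eqref{defW} gives $\partial_xU=i\xi U+Z$ and $\partial_\xi U=-iZ$. On the open set $\{v>0\}$, the function $v$ is smooth and $\nabla v=v\re(\nabla U/U)$. Hence $\partial_xv=v\re(Z/U)$ and $\partial_\xi v=v\im(Z/U)$, that is,
$$\frac vU\,Z=\partial_xv+i\partial_\xi v.$$
Multiplying \eqref{conj} by $v/U$ and taking real parts, we find on this set
\begin{equation}\label{identity}
av+(\partial_xa+\partial_\xi b)\cdot\partial_xv+(\partial_\xi a-\partial_xb)\cdot\partial_\xi v=\re\Big(\frac vU\big(W(q^wu)-W_pu\big)\Big).
\end{equation}

Now let $u\in D(q_1)\cap\dots\cap D(q_N)$, let $p_j$ be the polynomial associated with $q_j$, and define
$$h=\sum_{j=1}^N\big(|W(q_j^wu)|+|W_{p_j}u|\big).$$
This function is continuous, and it satisfies \eqref{normh} by \eqref{planch}. In view of \eqref{ham} and \eqref{defM}, the identity \eqref{identity} implies
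\begin{equation}\label{transport}
M_jX\cdot\nabla v(X)+a_j(X)v(X)\leq h(X)\quad\text{if }v(X)>0,\qquad1\leq j\leq N.
\end{equation}

We now integrate these inequalities. Fix $X\in\rr^{2n}$, $t>0$ and $\alpha\in\mathcal A$, and let $\gamma(\tau)=\Phi_{\alpha,t}(\tau)X$. Set $j(\tau)=\alpha_k$ for $kt<\tau<(k+1)t$, so that $\gamma'(\tau)=-M_{j(\tau)}\gamma(\tau)$. The damping accumulated up to time $\tau$ is
$$A(\tau)=\int_0^\tau a_{j(\theta)}\big(\gamma(\theta)\big)\,d\theta\geq0.$$
As long as $v(\gamma(\tau))>0$, and outside the switching times, \eqref{transport} shows that
$$\frac{d}{d\tau}\Big(e^{-A(\tau)}v\big(\gamma(\tau)\big)\Big)\geq-e^{-A(\tau)}h\big(\gamma(\tau)\big)\geq-h\big(\gamma(\tau)\big).$$
If $v\circ\gamma$ does not vanish on $[0,T]$, integration over this interval gives
\begin{equation}\label{duhamel}
v(X)\leq e^{-A(T)}v\big(\gamma(T)\big)+\int_0^Th\big(\gamma(\tau)\big)\,d\tau.
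\end{equation}
Otherwise we integrate only up to the first zero of $v\circ\gamma$, and \eqref{duhamel} holds even without the first term on the right.

Finally, $A(T)$ is the quantity $\Gamma_{\alpha,t}(X)$ of Lemma~\ref{damping}. According to that lemma, for each $X$ and each $0<t\leq t_0$ we can choose $\alpha$ so that $A(T)\geq ct^{2k_0+1}|X|^2$. With this choice, the right-hand side of \eqref{duhamel} is bounded by one of the non-negative terms of the sum in \eqref{pointwise}. This proves Proposition~\ref{key}.~$\Box$

\medskip

\noindent\textit{Remark.} The right-hand side of \eqref{identity} does not change if $q^wu$ is replaced by $(q^w-i\lambda)u$ with $\lambda\in\rr$. Therefore \eqref{est} remains true, with the same constant, when each $q_j^w$ is replaced by $q_j^w-i\lambda_j$, for arbitrary real numbers $\lambda_j$.

\section{Appendix}

\subsection{Wave packets and Wick quantization}\label{wick}
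Applying Plancherel's formula in $\xi$ to \eqref{defWp}, and then integrating in $x$, we get
\begin{equation}\label{planch}
\|W_pu\|_{L^2(\rr^{2n})}^2=\Big(\pi^{-\frac n2}\int_{\rr^n}|p(z)|^2e^{-|z|^2}dz\Big)\|u\|_{L^2(\rr^n)}^2.
\end{equation}
In particular, $W=W_1$ is an isometry. We also use the following two classical facts.

\begin{itemize}
\item[(i)] (Weyl symbol of a Wick operator; see \cite[Section~2.4]{L}, where the normalization differs by a dilation.) If $m$ is a real continuous function of polynomial growth on $\rr^{2n}$, then $(Wu,mW\phi)_{L^2}=(u,\tilde m^w\phi)_{L^2}$ for all $u,\phi\in\mathcal S(\rr^n)$, where
$$\tilde m(X)=\pi^{-n}\int_{\rr^{2n}}m(X+Y)e^{-|Y|^2}dY.$$
\item[(ii)] (Calder\'on-Vaillancourt theorem; see \cite[Theorem~18.6.3]{H85}.) If a smooth function $\rho$ on $\rr^{2n}$ is bounded together with all its derivatives, then $\rho^w$ is bounded on $L^2(\rr^n)$.
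\end{itemize}

Take $m=\langle X\rangle^s$. Since $s\leq2$, all its derivatives of order at least two are bounded. By Taylor's formula, in which the linear term has zero integral,
$$\rho(X):=\tilde m(X)-m(X)=\pi^{-n}\int_0^1\!\!\int_{\rr^{2n}}(1-\theta)\,m''(X+\theta Y)Y\cdot Y\,e^{-|Y|^2}dY\,d\theta,$$
so that (ii) applies to $\rho$. By (i), for $u,\phi\in\mathcal S(\rr^n)$,
$$(u,m^w\phi)_{L^2}=(Wu,mW\phi)_{L^2}-(u,\rho^w\phi)_{L^2}.$$
For fixed $\phi$, this extends by continuity to every $u\in L^2(\rr^n)$, because $m^w\phi$ and $mW\phi$ are Schwartz functions. Consequently, if $u\in L^2(\rr^n)$ and $mWu\in L^2(\rr^{2n})$, the distribution $m^wu$ belongs to $L^2(\rr^n)$ and
\begin{equation}\label{weyl}
\big\|(\langle X\rangle^s)^wu\big\|_{L^2}\leq\|\langle X\rangle^sWu\|_{L^2}+C\|u\|_{L^2}.
\end{equation}

\subsection{A technical lemma}
The following statement is the only one whose proof uses \eqref{hyp}.

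\begin{lemma}\label{damping}
With the notation \eqref{path}, set
$$\Gamma_{\alpha,t}(X)=\sum_{k=0}^{k_0}\int_{kt}^{(k+1)t}a_{\alpha_k}\big(\Phi_{\alpha,t}(\tau)X\big)\,d\tau.$$
Under the assumptions of Theorem~\ref{main}, there are $c,t_0>0$ such that
$$\max_{\alpha\in\mathcal A}\Gamma_{\alpha,t}(X)\geq ct^{2k_0+1}|X|^2,\qquad X\in\rr^{2n},\quad0<t\leq t_0.$$
\end{lemma}

\noindent\textit{Proof of Lemma~\ref{damping}.} The sums below run over $0\leq k\leq k_0$ and $1\leq j,l_1,\dots,l_k\leq N$. We first check that the non-negative quadratic form
$$r_0(X)=\sum a_j(M_{l_1}\cdots M_{l_k}X)$$
is positive definite. Suppose that $r_0(X)=0$. Then each vector $Y=M_{l_1}\cdots M_{l_k}X$ with $k\leq k_0$ is a minimum point of every $a_j$, so that $\nabla a_j(Y)=0$. By \eqref{ham} and \eqref{defM},
$$\re F_j\,Y=0\quad\text{and}\quad M_jY=2\im F_j\,Y,\qquad1\leq j\leq N.$$
The second identity gives $M_{l_1}\cdots M_{l_k}X=2^k\im F_{l_1}\cdots\im F_{l_k}X$ for $k\leq k_0$, by induction on $k$. The first identity and \eqref{hyp} then show that $X=0$.

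For $t>0$, define
$$E_l=e^{-tM_l},\qquad\Delta_l=\frac{I-E_l}{t},\qquad a_{j,t}(Y)=\frac1t\int_0^ta_j(e^{-\tau M_j}Y)\,d\tau.$$
As $t\to0$, we have $\Delta_l\to M_l$ and $a_{j,t}\to a_j$. The coefficients of the quadratic form
$$r_t(X)=\sum a_{j,t}(\Delta_{l_1}\cdots\Delta_{l_k}X)$$
therefore converge to those of $r_0$. Hence there are $c_0>0$ and $0<t_0\leq1$ such that $r_t(X)\geq c_0|X|^2$ for all $X$ and all $0<t\leq t_0$.

Let $\Gamma=\max_\alpha\Gamma_{\alpha,t}(X)$. For $k\leq k_0$, the number $t\,a_{j,t}(E_{l_1}\cdots E_{l_k}X)$ is the term of index $k$ in $\Gamma_{\alpha,t}(X)$, for any word $\alpha$ beginning with $(l_k,\dots,l_1,j)$. It is thus at most $\Gamma$. Now the vector $t^k\Delta_{l_1}\cdots\Delta_{l_k}X$ expands into $2^k$ terms of the form $\pm E_{i_1}\cdots E_{i_d}X$ with $0\leq d\leq k$. Since $a_{j,t}^{1/2}$ is a seminorm, we deduce that
$$a_{j,t}(\Delta_{l_1}\cdots\Delta_{l_k}X)\leq4^kt^{-2k-1}\Gamma\leq4^{k_0}t^{-2k_0-1}\Gamma.$$
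Summing these inequalities gives $c_0|X|^2\leq r_t(X)\leq Ct^{-2k_0-1}\Gamma$, where $C$ depends only on $N$ and $k_0$.~$\Box$

\end{document}
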